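\documentclass[12pt]{amsart}
\usepackage{amsmath, amssymb}

\newtheorem{thrm}{Theorem}
\newtheorem{lmm}[thrm]{Lemma}

\newcommand{\oone}{$\Omega_1$}
\newcommand{\otwo}{$\Omega_2$}
\newcommand{\othr}{$\Omega_3$}
\newcommand{\capp}{\mathord{\cap}}
\newcommand{\cupp}{\mathord{\cup}}
\newcommand{\rank}{\operatorname{rank}}

\begin{document}

\title[Quadratically many second Reidemeister moves]{Quadratically Many Second Reidemeister Moves are Needed, and Suffice}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that two diagrams of the same knot, each with at most $n$ crossings, can always be joined by a Reidemeister sequence containing at most $56(n+1)^2$ \otwo-moves, and that some pairs need at least $n^2/144-n$. The same pairs need quadratically many \othr-moves. We also show that within every knot type there are pairs that need linearly many moves of each of the three types.
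\end{abstract}

\maketitle

\section{Introduction}

By Reidemeister's theorem \cite{Re}, two planar diagrams of the same knot are joined by a {\em Reidemeister sequence} of planar isotopies and moves of types \oone, \otwo\ and \othr. For such a pair $D,E$, let $d_i(D,E)$ be the least number of $\Omega_i$-moves in a sequence joining them, with no limit on the other two types. An \oone-move or \otwo-move is {\em increasing} if it creates crossings, and {\em decreasing} otherwise. We write $D\sim E$ when $d_2(D,E)=0$, and use the same notation for tangle diagrams with fixed ends.

\"Ostlund \cite{Oe} found pairs with $d_3>0$ in every knot type. Manturov \cite{Ma} found pairs with $d_2>0$ for certain composite knots, and Hagge \cite{Ha} showed that every knot type has a pair with $d_1,d_2,d_3$ all positive. (See also \cite{CG}, and the comment on that paper in \cite{OSY}.) Hagge and Yazinski \cite{HY} showed that \otwo-moves are needed even for curves without crossing information. Ito and Takimura \cite{IT} showed that such curves can need any number of them, in sequences where increasing \otwo-moves are forbidden. Lower bounds for $d_3$ appear in \cite{CESS} and, for links, in \cite{SSS}. Hass and Nowik \cite{HN} proved a quadratic lower bound for the total number of moves, but their examples can be untangled with linearly many \otwo-moves. The only upper bounds on $d_2$ that we know of are those for the total number of moves: a tower of exponentials in general, due to Coward and Lackenby \cite{CL}, and a polynomial depending on the knot type, due to Lackenby \cite{La}.

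We determine the order of growth of $d_2$. Its largest value on pairs of knot diagrams with at most $n$ crossings lies between two constant multiples of $n^2$ for large $n$. The examples for the lower bound also have $d_3$ at least quadratic. We conclude with a quantitative form of Hagge's theorem, in which $d_1$, $d_2$ and $d_3$ all grow at least linearly within any given knot type.

\section{Main Theorem}

The argument runs as follows. For the upper bound, we spend quadratically many \otwo-moves turning a diagram into a plat and inserting some full twists together with their inverses. In the presence of these twists a bigon can be carried along the knot, by \oone-moves and \othr-moves, until it becomes a pair of kinks. This lets us realize all of Birman's moves on plats with no further \otwo-moves. For the lower bound, we rearrange the summands of a connected sum of trefoils. We color the diagrams with vectors, and find an operator whose rank is forced to be large by the rearrangement but is bounded in terms of the number of \otwo-moves. Finally we turn to a fixed knot type.

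Let $M(n)$ be the maximum of $d_2(D,E)$ over all pairs of diagrams of a common knot having at most $n$ crossings each.

\begin{thrm}\label{main}
For every $n$ we have
\[
\frac{n^2}{144}-n\ \le\ M(n)\ \le\ 56(n+1)^2 .
\]
\end{thrm}

This will follow from Theorems~\ref{upper} and~\ref{lower}. We begin with the upper bound.

A {\em word} on $s$ strands is a braid diagram, read from top to bottom, in the letters $\sigma_i,\tau_i$ ($1\le i<s$). In $\sigma_i$ the strand going from position $i$ down to position $i+1$ passes over, and $\tau_i$ is the opposite crossing. Inverse letters are never cancelled. The symbols $x,y,z,u,v$ stand for $\sigma$ or $\tau$, and a bar exchanges $\sigma$ with $\tau$. A {\em bigon} $e_i$ is either of the words $\sigma_i\tau_i$, $\tau_i\sigma_i$. We write $\capp_iw$ for $w$ with its upper ends $i,i+1$ joined by a cap, and $w\cupp_i$ for $w$ with its lower ends $i,i+1$ joined by a cup.

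Equality of diagrams means planar isotopy. Thus $x_iy_j=y_jx_i$ for $|i-j|\ge2$. We also have
\begin{align}
\capp_i\,x_{i+1}&=\capp_{i+1}\,\bar x_i, \label{slide}\\
\capp_i\,x_i&\sim\capp_i, \label{one}\\
x_iy_{i+1}z_i&\sim z_{i+1}y_ix_{i+1}\qquad\text{if $y=x$ or $y=z$}, \label{three}
\end{align}
by a planar isotopy, an \oone-move and an \othr-move respectively. Any relation remains true if we switch all crossings, exchange left and right, or reverse all words and exchange caps with cups.

Put
\[
J_j=\sigma_{j-1}\cdots\sigma_1\sigma_1\cdots\sigma_{j-1},\qquad
Y_j=J_j\bar J_j,\qquad Z=Z_s=Y_2Y_3\cdots Y_s .
\]
Each $Y_j$ is made from the empty word by $2(j-1)$ increasing \otwo-moves, so $Z$ is made by $s(s-1)$ of them. By \eqref{three}, $J_j$ and $\bar J_j$ commute up to $\sim$ with every word on the first $j-1$ strands.

For curves without crossing information, the first move in the next lemma appears in \cite{IT}.

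\begin{lmm}\label{caps}
We have $\capp_2\,e_1z_2\sim\capp_2\,e_1$. For $j\ge2$ and $k\ge1$ we have
\[
\capp_j\,Y_{j+1}^k\sim\capp_j\,Y_j^k,\qquad Y_{j+1}^k\,\cupp_j\sim Y_j^k\,\cupp_j .
\]
\end{lmm}

\begin{proof}
If $y=\bar x$ or $y=z$, then \eqref{slide}--\eqref{three} give
\[
\capp_2\,x_1y_1z_2=\capp_1\,\bar x_2y_1z_2\sim\capp_1\,z_1y_2\bar x_1
\sim\capp_1\,y_2\bar x_1=\capp_2\,\bar y_1\bar x_1 .
\]
The case $y=\bar x$ is the first assertion. The uncapped strand never crosses itself in this sequence, so it may be replaced by $j-1$ parallel strands. The case $x=y=z=\sigma$ then gives $\capp_jJ_j\sigma_j\sim\capp_j\bar J_j$. Since $J_{j+1}=\sigma_jJ_j\sigma_j$, it follows that $\capp_jJ_{j+1}\sim\capp_j\bar J_j$. Using this and its mirror image,
\[
\capp_jJ_{j+1}\bar J_{j+1}\sim\capp_j\bar J_j\bar J_{j+1}
\sim\capp_j\bar J_{j+1}\bar J_j\sim\capp_jJ_j\bar J_j .
\]
This is the case $k=1$, and the general case follows because $Y_j$ commutes with $Y_{j+1}$. Reversing words and switching crossings fixes each $Y_j$, and gives the statement for cups.
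\end{proof}

Let $X=x_1y_1z_1$ be a word on two strands. Let $A$ be its strand from upper left to lower right, and $B$ the other strand. Let $X^{\to}$ be the tangle with the same ends in which $A$ and $B$ twist horizontally through a row of three crossings, the same strand being on top at the $k$th crossing from the left as at the $k$th crossing of $X$. The following is a version with crossing information of the double bigon lemma of \cite{HY}.

\begin{lmm}\label{rotate}
If $x,y,z$ are not all equal, then $X\sim X^{\to}$ and $x_1y_1z_1\sim z_1y_1x_1$.
\end{lmm}

\begin{proof}
Passing from $X$ to $X^\to$ keeps the order of the crossings along $A$ and reverses their order along $B$. Straighten $B$ to a horizontal line. The two tangles become, in some order, the zigzags $\capp_1\ell\,\cupp_2$ and $\capp_2\ell\,\cupp_1$, where $\ell$ denotes three vertical strands crossed by $B$. Consider the sequence
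\begin{align*}
\capp_1\ell\,\cupp_2&\sim\capp_1u_1\ell\,\cupp_2\sim\capp_1\ell\,u_1\cupp_2
=\capp_1\ell\,\bar u_2\cupp_1\\
&\sim\capp_1\bar u_2\ell\,\cupp_1=\capp_2u_1\ell\,\cupp_1
\sim\capp_2\ell\,u_1\cupp_1\sim\capp_2\ell\,\cupp_1 .
\end{align*}
It creates a self-crossing of $A$, moves it across $B$ three times, and removes it. The pattern in which $A$ passes over and under $B$, read along $A$, never changes.

We must check that the three triangle moves are \othr-moves. By hypothesis the pattern is neither over-under-over nor under-over-under. So we may orient $A$ so that its overpasses precede its underpasses. Choose $u$ so that the earlier branch of $A$ is on top at the self-crossing. A triangle move could then be forbidden only if the earlier branch were under $B$ and the later one over $B$, which does not occur. Hence $X\sim X^\to$.

Exchanging the roles of $A$ and $B$, we see that $X$ is also equivalent to the row with its crossings in the opposite order. That row is $(z_1y_1x_1)^\to$, and the second assertion follows.
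\end{proof}

We now use the full twist as a substitute for inverses, following Garside \cite{Ga}. He proved that two words in the $\sigma_i$ representing the same braid are related by far commutation and $\sigma_i\sigma_{i+1}\sigma_i\leftrightarrow\sigma_{i+1}\sigma_i\sigma_{i+1}$ alone. In particular they are related by $\sim$. Call a word {\em short} if it, or its mirror image, is a product of at most two words in the $\sigma_i$ in each of which no two strands cross twice. Write
\[
w\approx_kw'\quad\text{if}\quad wZ^k\sim w'Z^k .
\]

\begin{lmm}\label{central}
The word $Z$ commutes up to $\sim$ with every word. For every short word $r$ there is a word $r^*$ with $rr^*\sim r^*r\sim Z$.
\end{lmm}

\begin{proof}
We have $Z\sim\Theta\bar\Theta$, where $\Theta=J_2\cdots J_s$ is the full twist. By Garside's theorem $\Theta\sim\sigma_i^2Q$, where $Q$ is the full twist on $s-1$ strands with its $i$th strand doubled. A letter $x_i$ slides along the doubled strand by \eqref{three}, and commutes with $\sigma_i^2$ by Lemma~\ref{rotate}. So $\Theta$ is central, and by symmetry so is $\bar\Theta$.

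A positive braid in which no two strands cross twice divides the half twist, so a product $r$ of two such braids divides the full twist. Thus there is a positive word $r'$ with $rr'\sim r'r\sim\Theta$. Take $r^*=r'\bar\Theta$. Mirror images are treated in the same way.
\end{proof}

Consequently $\approx_k$ is preserved by multiplication on either side, and short words can be {\em cancelled} at the price of one factor $Z$: if $rw\approx_krw'$ or $wr\approx_kw'r$, then $w\approx_{k+1}w'$. Using $\approx_k$ many times in succession does not increase $k$.

\begin{lmm}\label{commute}
If $|i-j|=1$, then $e_iv_ju_j\approx_2v_ju_je_i$ for all $e,u,v$.
\end{lmm}

\begin{proof}
By symmetry we may take $j=i+1$, and we write the indices as $1,2$. Suppose first that $u\ne v$, or that $u=v$ and $e=u\bar u$. We claim that
\[
u_2\,(e_1v_1)\,v_2\sim v_1\,(e_2v_2)\,u_1 .
\]
The middle strand crosses the two right ends of the tangle $ev$ in the first word, and its two left ends in the second. If $u\ne v$, the middle strand lies over both of the others or under both. In the other case, one strand of $ev=u\bar uu$ lies entirely over the other, and the middle strand lies between them. Use Lemma~\ref{rotate} to turn $ev$ into a row. In either case three \othr-moves carry the middle strand across the row, and turning the row back proves the claim.

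By the claim and \eqref{three},
\[
v_2u_2e_1\cdot v_1v_2\sim v_2v_1e_2v_2u_1\sim e_1v_2v_1v_2u_1\sim e_1v_2u_2\cdot v_1v_2 .
\]
Cancelling $v_1v_2$ gives the assertion with $\approx_1$.

There remains the case $u=v$, $e=\bar uu$. By the cases just treated, $e_1$ commutes up to $\approx_1$ with $\bar u_2^2$, and also with $\bar u_2^2u_2^2\sim(u_2\bar u_2)(\bar u_2u_2)$. Hence $\bar u_2^2e_1u_2^2\approx_1\bar u_2^2u_2^2e_1$, and we cancel $\bar u_2^2$.
\end{proof}

For $p<q$ and a bigon $e$, define a {\em chord} on the positions $p,q$ by
\[
C_{p,q}=r\,e_p\,r^*,\qquad r=\sigma_{q-1}\sigma_{q-2}\cdots\sigma_{p+1}.
\]
In particular $C_{p,p+1}\sim e_pZ$. There are two chords on each pair of positions, one for each $e$.

\begin{lmm}\label{chords}
A chord can be slid down or up through any word $w$ along the two strands that carry it. That is, there is a bijection $C\mapsto C'$ of chords, moving positions as the strands of $w$ do, with $Cw\approx_4wC'$.
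\end{lmm}

\begin{proof}
We may assume $w=x_i$. Let $C=C_{p,q}$. For any short word $r$, the relation $gr\sim rg'$ implies $r^*g\approx_1g'r^*$, as one sees by multiplying on the left by $r$.

If $i\le p-2$ or $i\ge q+1$, then $x_i$ commutes with $r$ and $e_p$. If $p<i<q-1$, then $x_ir\sim rx_{i+1}$, and $x_{i+1}$ commutes with $e_p$. In these cases $Cx_i\approx_1x_iC$. If $i=p=q-1$, we use $e_px_p\sim x_p\bar e_p$, which is either an identity or an instance of Lemma~\ref{rotate}. The remaining cases are covered, after renaming $p$ and $q$, by the four relations
\begin{align}
Cx_q&\approx_4x_qC_{p,q+1},& x_qC&\approx_4C_{p,q+1}x_q,\label{right}\\
x_{p-1}C&\approx_4C_{p-1,q}x_{p-1},& Cx_{p-1}&\approx_4x_{p-1}C_{p-1,q},\label{left}
\end{align}
in which all chords have the same $e$.

To prove these, put $l=\sigma_{q-2}\cdots\sigma_p$. By \eqref{three} we have $lre_p\sim e_{q-1}lr$, so $lC\sim Ze_{q-1}l$. This gives a second expression
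\[
C\approx_1l^*e_{q-1}l .
\]
Letters of index $p-1$ commute with $r$, and letters of index $q$ commute with $l$. So Lemma~\ref{commute}, applied to the two expressions for $C$, shows that $C$ commutes up to $\approx_2$ with every $x_{p-1}y_{p-1}$ and every $x_qy_q$. Moreover
\[
\sigma_qC\approx_1C_{p,q+1}\sigma_q,\qquad C\sigma_{p-1}\approx_1\sigma_{p-1}C_{p-1,q}.
\]
For the first of these, multiply on the right by $r$. For the second, use the second expression for both chords and multiply on the left by $l$.

Now $x_qC_{p,q+1}\sigma_q\approx_1x_q\sigma_qC\approx_2Cx_q\sigma_q$, and cancelling gives $x_qC_{p,q+1}\approx_3Cx_q$. Hence $\sigma_qx_qC\approx_2C\sigma_qx_q\approx_3\sigma_qC_{p,q+1}x_q$, and cancelling again completes \eqref{right}. The same computation with index $p-1$ and all products reversed gives \eqref{left}.
\end{proof}

For $s$ even, the {\em plat} $P(w)$ is obtained from $w$ by joining positions $2i-1,2i$ with a cap at the top and a cup at the bottom, for every $i$.

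\begin{lmm}\label{braid}
If $w$ and $w'$ represent the same braid and $P(w)$ is a knot diagram, then $P(wZ^6)\sim P(w'Z^6)$.
\end{lmm}

\begin{proof}
The braid relations need no \otwo-moves, so we may assume $w=w_1e_iw_2$ and $w'=w_1w_2$. Then $wZ^6\sim w_1Cw_2Z^5$ with $C$ a chord. By Lemma~\ref{chords} this chord can be slid to the top or the bottom of $w'$.

Suppose the chord is at the top, with one end on a cap $\capp_q$ and the other at a position $p\notin\{q,q+1\}$. We claim that the first end can be moved to the other leg of the cap. If $p=q-1$, then Lemmas~\ref{chords} and~\ref{caps} give
\begin{align*}
\capp_qC_{q-1,q+1}Z^4&\sim\capp_q\sigma_qC_{q-1,q+1}Z^4\\
&\sim\capp_qC_{q-1,q}\sigma_qZ^4\sim\capp_qC_{q-1,q}Z^4 .
\end{align*}
The case $p=q+2$ is the same, with left and right exchanged in Lemma~\ref{caps}. In general, choose a short word $g$, involving only strands on one side of the cap, that carries position $p$ next to the cap. Write the fifth factor $Z$ as $gg^*$ and place it just below the chord. Slide the chord down through $g$, lower the cap past $g$, apply the special case, and undo the preparatory steps. This proves the claim. The same argument applies to cups.

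Keep one end of the chord on a fixed strand of $w'$, and move the other end alternately across caps and cups. Since the plat has one component, the moving end eventually reaches a strand joined to the fixed one by a cap or a cup. Slide the chord there. It is now $e_jZ$ with the bigon adjacent to that cap or cup, and two \oone-moves remove the bigon.
\end{proof}

For a braid $\beta$ whose plat closure is a knot, we may therefore define $F(\beta)$ to be the $\sim$-class of $P(wZ^6)$, where $w$ is any word representing $\beta$.

\begin{lmm}\label{knot}
The class $F(\beta)$ depends only on the knot type of the plat closure of $\beta$.
\end{lmm}

\begin{proof}
Birman \cite{Bi}, using Hilden's generators \cite{Hi}, proved that two braids whose plat closures are the same knot are related by the following moves and their inverses:
\begin{enumerate}
\item multiplication on either side by $\sigma_1$, by $\sigma_2\sigma_1^2\sigma_2$, or by one of the braids $\sigma_{2i}\sigma_{2i-1}\sigma_{2i+1}\sigma_{2i}$;
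\item replacement of $\beta\in B_s$ by $\beta\sigma_s\in B_{s+2}$.
\end{enumerate}

For the first kind it suffices, by Lemma~\ref{braid} and symmetry, to turn each listed word, placed just under the caps, into a word representing the trivial braid. For $\sigma_1$ use \eqref{one}. Next, by \eqref{slide} and Lemma~\ref{rotate},
\[
\capp_1\sigma_2\sigma_1\sigma_1\sigma_2=\capp_2\tau_1\sigma_1\sigma_1\sigma_2
\sim\capp_2\sigma_1\sigma_1\tau_1\sigma_2=\capp_1\tau_2\sigma_1\tau_1\sigma_2 .
\]
For the last word, number its four strands $1$ to $4$. Let $\mathsf S$ denote two caps side by side and $\mathsf N$ two nested caps. By \eqref{slide},
\begin{equation}\label{nest}
\mathsf Sx_2=\mathsf N\bar x_1=\mathsf N\bar x_3 .
\end{equation}
Therefore $\mathsf S\sigma_2\sigma_1\sigma_3\sigma_2=\mathsf N\sigma_3\tau_1\sigma_1\sigma_2=\mathsf S\tau_2\tau_1\sigma_1\sigma_2$, as required.

For the second kind, start with $P(Z_{s+2}^6w\sigma_s)$, where $w$ represents $\beta$. By \eqref{nest} upside down, we may replace $\sigma_s$ by $\tau_{s+1}$ and nest the last two cups. The letter $\tau_{s+1}$ moves up past $w$ and $Z_{s+2}^6$, and is removed by \eqref{one}. What is left is the plat closure of the tangle $\capp_{s+1}Z_{s+2}^6w\,\cupp_s$, which has $s$ upper and $s$ lower ends. Since $Z_{s+2}=Z_sY_{s+1}Y_{s+2}$, two uses of Lemma~\ref{caps} give
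\[
\capp_{s+1}Z_{s+2}^6w\,\cupp_s\sim\capp_{s+1}Z_s^6wY_{s+1}^{12}\,\cupp_s
\sim\capp_{s+1}Z_s^6wY_s^{12}\,\cupp_s=Z_s^6wY_s^{12}.
\]
The last step straightens a zigzag. As $wY_s^{12}$ represents $\beta$, we conclude that $F(\beta\sigma_s)=F(\beta)$.
\end{proof}

\begin{thrm}\label{upper}
Each knot type $K$ has a $\sim$-class of diagrams $F_K$ with the following property. A diagram of $K$ on which the height function of the plane has $b$ local maxima can be brought into $F_K$ by at most $28b^2$ increasing \otwo-moves. A diagram with $n$ crossings can be brought into $F_K$ by at most $28(n+1)^2$ of them.
\end{thrm}

\begin{proof}
Let $F_K$ be the class given by Lemma~\ref{knot}. Drag each maximum in turn to the right, sloping slightly upward and passing over the strands at its level, and then up to the top of the diagram. Likewise drag each minimum to the left and down. No critical points are created, and a level meets the diagram in at most $2b$ points. So we reach a plat on $2b$ strands after at most $2b(2b-2)$ increasing \otwo-moves. Inserting $Z^6$ takes $12b(2b-1)$ more, for a total of at most $28b^2$.

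It remains to draw a diagram with $n\ge1$ crossings so that it has $n+1$ maxima. A disk neighborhood of a spanning tree contains all the crossings, and $n+1$ disjoint arcs lie outside it. Make the disk a box with all ends on its upper side and its other sides facing the unbounded region. Each outer arc can then be drawn with one maximum. Since a tree has no cycles, the strands in the box are simple, no two cross twice, and no three cross pairwise. Their arrangement is therefore determined by their ends, and they can be drawn as semicircles hanging from the upper side.
\end{proof}

This proves the upper bound in Theorem~\ref{main}. The sequences obtained have all increasing \otwo-moves at the beginning and all decreasing ones at the end; compare Coward's ordering theorem \cite{Co}.

We turn to the lower bound. Replace $2m$ small arcs of a round circle by standard three-crossing trefoil $(1,1)$-tangles, $m$ right-handed and $m$ left-handed. Call the result $D_m$ if the right-handed ones are consecutive, and $E_m$ if the two kinds alternate. These are diagrams of the same knot, with $6m$ crossings each.

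\begin{thrm}\label{lower}
Every Reidemeister sequence joining $D_m$ and $E_m$ contains at least $\frac12\lfloor m^2/4\rfloor-m$ moves of each of these kinds: increasing \otwo-moves, decreasing \otwo-moves, and \othr-moves.
\end{thrm}

The weights in the proof form a quandle $2$-cocycle in the sense of \cite{CJKLS}. Quandle colorings were used to bound $d_3$ in \cite{CESS}. Here we also record the order in which the weights occur along the knot.

\begin{proof}
Let $X_0,\dots,X_N$ be a sequence from either diagram to the other, with $N_2$ increasing \otwo-moves and $N_3$ \othr-moves. Since the sequence may be reversed, it suffices to bound $N_2$ and $N_3$. Orient $X_0$ and carry the orientation along.

\smallskip
{\em Colorings.} Let $d=2m$ and $t=\exp(\pi\sqrt{-1}/3)$, and let $V=\mathbb C^d$ have orthonormal basis $v_1,\dots,v_d$. In this proof $x,y,z$ are vectors, and a star denotes the adjoint. Put $R_y(z)=y+t(z-y)$. A {\em coloring} assigns vectors to the arcs of a diagram so that, at a crossing of sign $\varepsilon$ with over color $y$, the under color changes from $x$ to $x'=R_y^\varepsilon(x)$. Equivalently, sending an arc of color $y$ to $R_y$ defines a homomorphism $\rho$ from the Wirtinger group to the affine group of $V$. A Reidemeister move induces an isomorphism of Wirtinger groups, and so carries colorings along, unchanged outside the disk of the move.

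Let $a_0,a_1,a_2,a_3$ be the successive arcs of a trefoil tangle with crossings of sign $\varepsilon$. In the group, $a_3=a_0$, as for any $(1,1)$-tangle. The strand passes under $a_2,a_0,a_1$ in that order, and the first and third relations give $a_1a_2a_1=a_2a_1a_2$. Since $t^2-t+1=0$, the colorings of the tangle are exactly
\begin{equation}\label{trefoil}
(o,\ o+v,\ o+t^\varepsilon v,\ o),\qquad o,v\in V .
\end{equation}
Color $X_0$ by taking $o=0$ and $v=v_i$ on its $i$th tangle. This colors every $X_k$.

We claim that on each tangle of $X_N$ the vector $v$ is a multiple of some $v_i$. The group of $X_0$ is the free product of the trefoil groups $\Gamma_1,\dots,\Gamma_d$ amalgamated over a meridian. It acts on its Bass--Serre tree, and each vertex stabilizer lies in a conjugate of some $\Gamma_i$. The arcs $a_1,a_2$ of a tangle of $X_N$ are meridians, so each fixes a vertex. Suppose $a_1a_2$ fixes none, so that it translates along an axis. Both $a_1$ and $a_2$ commute with $(a_1a_2)^3$, so they preserve this axis and its direction. Having fixed points, they fix the axis pointwise, which is absurd. Thus $a_1$, $a_2$ and $a_1a_2$ all have fixed points, and it follows that $a_1,a_2$ fix a common vertex \cite[I.6.5]{Se}. So they lie in one conjugate of some $\Gamma_i$. A rotation $R_y$ in $\rho(\Gamma_i)$ has $y\in\mathbb Cv_i$, and all maps in the image of $\rho$ have scalar linear part. The colors of $a_1,a_2$ therefore lie on a line parallel to $v_i$, which proves the claim.

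\smallskip
{\em A subspace.} Write $x\wedge y=x\otimes y-y\otimes x$. For a colored diagram $X$, let $W(X)\subset V\otimes V$ be spanned by the vectors $x\wedge y$ at its crossings. Either under color may be used, since $x'\wedge y=t^\varepsilon x\wedge y$. The crossing of an \oone-move contributes zero, and the two crossings of an \otwo-move contribute proportional vectors.

Every \othr-move, or its inverse, has the following form. The bottom strand enters with color $z$. Before the move it passes under an arc of the middle strand of color $y$, with sign $\alpha$, and then under the top strand of color $x$, with sign $\beta$. After the move it passes under $x$ with sign $\beta$, and then under $R_x^\beta(y)$ with sign $\alpha$. Both before and after, the three crossings contribute the span of $x\wedge y$, $x\wedge z$ and $y\wedge z$. Since $W(X_0)=0$, the space $W=\sum_kW(X_k)$ satisfies
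\[
\dim W\le N_2 .
\]

\smallskip
{\em An operator.} Give each crossing $c$ the {\em weight} $\phi_c=y(x'-x)^*\in\operatorname{End}V$. The crossing of an \oone-move has weight zero, and those of an \otwo-move have opposite weights. In an \othr-move, the crossing of the top and middle strands keeps its weight. With $h=(t^\alpha-1)(z-y)$, the weights along the bottom strand are
\begin{align*}
\text{before:}&\quad yh^*,\qquad x\bigl((t^\beta-1)(z+h-x)\bigr)^*;\\
\text{after:}&\quad x\bigl((t^\beta-1)(z-x)\bigr)^*,\qquad R_x^\beta(y)\,(t^\beta h)^* .
\end{align*}
These pairs have the same sum, because $t^{-\beta}R_x^\beta(y)=y+(t^{-\beta}-1)x$. So the total weight $L$ is the same for all $X_k$.

The weights of a tangle colored as in \eqref{trefoil} add up to $\varepsilon\sqrt{-3}\,vv^*$. Thus $L=\sum_iL_i$, where $L_i=\varepsilon_i\sqrt{-3}\,v_iv_i^*$ and $\varepsilon_i$ is the sign of the $i$th tangle of $X_0$. In particular $L$ is invertible. By the claim, the $d$ tangles of $X_N$ can therefore be numbered so that the $i$th also has total weight $L_i$, and hence sign $\varepsilon_i$.

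Choose a base point on a colored diagram $X$, order the crossings as they are met on the under strand, and put
\[
I(X)=\sum_{c<c'}(\phi_c\otimes\phi_{c'}-\phi_{c'}\otimes\phi_c)\in\operatorname{End}(V\otimes V).
\]
Moving the base point past an undercrossing $c$ changes $I$ by $\pm2(\phi_c\otimes L-L\otimes\phi_c)$. Before each move, slide the base point out of the disk of the move. Then \oone-moves and \otwo-moves do not change $I$. An \othr-move changes only the term belonging to the two crossings of the bottom strand. Call this change $\Xi$.

By the displayed weights, the image of $\Xi$ lies in $U\otimes U$ and that of $\Xi^*$ lies in $U'\otimes U'$, where $U$ is spanned by $x,y$ and $U'$ by $z-x,z-y$. Let $\Pi$ be the orthogonal projection onto antisymmetric tensors. Since $\Xi$ anticommutes with the exchange of tensor factors, $\Xi=\Pi\Xi+\Xi\Pi$. The image of $\Pi\Xi$ lies in $\mathbb C\,x\wedge y\subset W$, and that of $(\Xi\Pi)^*$ lies in $\mathbb C\,(z-x)\wedge(z-y)\subset W$. So the sum $\Sigma$ of all the changes $\Xi$ has rank at most $2N_3$, and also at most $2\dim W$. We have shown that, for some $G\in\operatorname{End}V$,
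\begin{equation}\label{change}
\begin{gathered}
I(X_N)-I(X_0)=\Sigma+G\otimes L-L\otimes G,\\
\rank\Sigma\le2\min(N_2,N_3).
\end{gathered}
\end{equation}

\smallskip
{\em The rank estimate.} Take the base points of $X_0$ and $X_N$ outside the tangles. Let $s_{ij}=1$ if tangle $i$ precedes tangle $j$ in $X_0$, let $s_{ij}=-1$ if it follows, and let $s_{ii}=0$. Define $s'_{ij}$ likewise for $X_N$, and put $\delta_{ij}=s'_{ij}-s_{ij}$. Pairs of crossings in different tangles contribute $\sum_{i,j}\delta_{ij}L_i\otimes L_j$ to $I(X_N)-I(X_0)$. Pairs within one tangle of $X_0$ contribute nothing, as their weights are proportional. The weights in one tangle of $X_N$ all have the form $(\text{vector})\,v^*$, so the pairs within it contribute an operator of rank at most one. Multiply \eqref{change} by $L^{-1}\otimes L^{-1}$ and put $G'=L^{-1}G$. We find that
\[
H=\sum_{i,j}\delta_{ij}\,v_iv_i^*\otimes v_jv_j^*-G'\otimes1+1\otimes G'
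\]
has rank at most $2\min(N_2,N_3)+2m$.

Let $H_{ab}$ denote $H$ acting on factors $a$ and $b$ of $V\otimes V\otimes V$. In $H_{12}+H_{23}+H_{31}$ the terms containing $G'$ cancel. What remains is diagonal, with entry $\delta_{ij}+\delta_{jk}+\delta_{ki}$ at $v_i\otimes v_j\otimes v_k$. For distinct $i,j,k$, the number $s_{ij}+s_{jk}+s_{ki}=\pm1$ records the cyclic order of the three tangles. So if $T$ unordered triples have different cyclic orders in $X_0$ and $X_N$, then
\[
6T\le\rank(H_{12}+H_{23}+H_{31})\le3d\,\rank H=6m\,\rank H .
\]

Consider two tangles of the same sign. In $D_m$ they do not separate the $m$ tangles of the other sign. In $E_m$ they split them into sets of sizes $a$ and $m-a$, so at least $\min(a,m-a)$ of the resulting triples change their cyclic order. Summing over all such pairs, of both signs, gives
\[
T\ge m\sum_{a=1}^{m-1}\min(a,m-a)=m\lfloor m^2/4\rfloor .
\]
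Hence $\lfloor m^2/4\rfloor\le\rank H\le2\min(N_2,N_3)+2m$.
\end{proof}

Thus $d_2(D_m,E_m)\ge\lfloor m^2/4\rfloor-2m$. Taking $m=\lfloor n/6\rfloor$ completes the proof of Theorem~\ref{main}.

The knot in Theorem~\ref{lower} varies with $m$. For a fixed knot we have the following. Its \otwo\ part is Hagge's rigidity argument \cite{Ha}, applied to many summands at once.

\begin{thrm}\label{each}
There is a constant $\kappa$ with the following property. If $k\ge1$ and $D$ is a knot diagram with at most $k$ crossings, then the same knot has a diagram $D'$ with at most $\kappa k$ crossings such that $d_i(D,D')\ge k$ for $i=1,2,3$.
\end{thrm}

\begin{proof}
We prove the lower bounds on the sphere, which implies them in the plane. Hagge \cite[Figure 2]{Ha} gives a planar diagram of the unknot in which every region has at least three edges and no \othr-move is possible. Let $A$ be the connected sum of two copies along their unbounded regions. It has the same two properties on the sphere. Let $B$ be the underlying curve of the closed braid $(\sigma_1\sigma_2)^4$, with crossings chosen to make it an unknot. Form $D'$ by inserting $3k$ copies of $A$ and $2k$ copies of $B$ in succession along an edge of $D$. Add at most $k$ kinks so that the writhes of $D$ and $D'$ differ by at least $k$. Then $d_1(D,D')\ge k$.

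Follow a sequence from $D'$ to $D$. Call a copy of $A$ {\em intact} as long as none of its crossings has taken part in a move and the whole diagram is obtained from that copy by inserting $(1,1)$-tangles, in disjoint disks, into its edges. Its {\em outer edge} is the one that initially carries the rest of $D'$. Its {\em span} is the part of the knot complementary to the outer edge and the tangle on it. The spans of intact copies are disjoint, because the cyclic order of their crossings along the knot has not changed.

A region with a vertex on an intact copy has at least as many edges as the corresponding region of $A$, with equality only if the tangles along it have no crossings. So it admits no decreasing move and no \othr-move. Such moves therefore take place inside the disks, and leave the copy intact. So does an increasing \oone-move, after a disk is enlarged.

An increasing \otwo-move is made along an arc in a region. If neither end of the arc lies in the span, the disk on the outer edge can be enlarged to contain the arc, and again the copy stays intact. Thus each \otwo-move spoils at most two copies. At most $k$ copies can be intact in $D$, so $d_2(D,D')\ge k$.

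For an oriented knot diagram $X$, let $\nu(X)$ be the dimension of the space of real functions $f$ on its regions that satisfy
\[
f(\text{front})+f(\text{back})=f(\text{left})+2f(\text{right})
\]
at every crossing, viewed with both strands pointing forward. An increasing \oone-move adds one unknown and one equation that determines it. An increasing \otwo-move adds a region with two edges and splits another region in two. Its two equations determine the value on the new region and force the two halves to agree. So both moves preserve $\nu$. On either side of an \othr-move, the three equations determine the value on the triangle and put at most two conditions on the other values. So this move changes $\nu$ by at most $2$.

A diagram with $c$ crossings has $c+2$ regions, so $2\le\nu\le c+2$. A connected sum merges two pairs of regions, so $\nu(X\#X')\ge\nu(X)+\nu(X')-2$. Now let $f_0,f_1,f_2,f_3$ be the values from left to right across the braid defining $B$. A crossing of index $1$ replaces $f_1$ by $f_0+2f_2-f_1$, and one of index $2$ replaces $f_2$ by $f_1+2f_3-f_2$. Their composite is an affine map of $(f_1,f_2)$ whose linear part has trace $0$ and determinant $1$. Its fourth power is therefore the identity, and $\nu(B)=4$. Hence $\nu(D')\ge4k+2$, whereas $\nu(D)\le k+2$. This gives $d_3(D,D')\ge k$.
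\end{proof}

For a fixed knot type, Theorems~\ref{upper} and~\ref{each} place the growth of $d_2$ between linear and quadratic. We have not determined it, even for the unknot. We also leave open whether the upper bound of Theorem~\ref{main} holds for links, since Lemma~\ref{braid} uses the fact that there is only one component.

\end{document}
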